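\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\One}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Optimal Diophantine Exponents by Counting]
{Optimal Diophantine Exponents for $\mathrm{SL}(n)$ by Counting Sublattices}
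\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the \emph{Diophantine exponent} of
$\mathrm{SL}_n(\mathbb{Z}[1/p])$ acting on
$\mathrm{SL}_n(\mathbb{R})/\mathrm{SO}_n(\mathbb{R})$ equals one, for every
$n\ge2$ and every prime $p$. Jana and Kamber proved this for $n\le3$ and
obtained the bound $1+O(1/n)$ in general; Assing and Jana settled the remaining
cases. Their arguments rest on the spectral decomposition, on bounds for
Eisenstein series, and on density theorems for cusp forms. We replace all three
by an elementary count of pairs of nearly isometric sublattices, carried out in
\emph{Hessenberg form}. The only deeper input is that one Hecke operator has a
spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Theorems}
Fix a prime $p$ and an integer $n\ge2$. The orbits of $\SL_n(\Z[1/p])$ on
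$\H^n:=\SL_n(\R)/\SO_n(\R)$ are dense, and we ask how large a denominator is
needed to move one point close to another. Distances are taken in an invariant
Riemannian metric $\dist$. The \emph{height} $\Ht(\gamma)$ of
$\gamma\in\SL_n(\Z[1/p])$ is the least integer $s\ge0$ for which $p^s\gamma$
is integral. The following notion is due to Ghosh, Gorodnik and Nevo
\cite{GGN}; the normalization is that of Jana and Kamber \cite{JK}.

\begin{defn}
For $x,x_0\in\H^n$, let $\kappa(x,x_0)$ be the infimum of those $\zeta$ for
which the system
\begin{equation}\label{eq:system}
\dist(\gamma^{-1}x,x_0)\le\varepsilon,\qquad
\Ht(\gamma)\le\zeta\,\frac{n+2}{2n}\log_p(\varepsilon^{-1})
\end{equation}
has a solution $\gamma\in\SL_n(\Z[1/p])$ for all sufficiently small
$\varepsilon>0$. The \emph{Diophantine exponent} $\kappa$ is the essential
supremum of $\kappa(x,x_0)$ on $\H^n\times\H^n$.
\end{defn}

A volume argument gives $\kappa\ge1$. For $n\ge3$ the method of \cite{GGN}
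gives $\kappa\le n-1$, and this was improved as follows.

\begin{theorem}[Jana--Kamber, {\cite[Theorems 2 and 3]{JK}}]\label{thm:JK}
Let $\theta_n\in[0,1/2)$ be a bound towards the Generalized Ramanujan
Conjecture for $\GL(n)$.
\begin{enumerate}
\item If $n\in\{2,3\}$, then $\kappa=1$.
\item If $n\ge4$, then $\kappa\le1+2\theta_n/(n-1-2\theta_n)$.
\item Sarnak's density hypothesis for $\GL(n)$ implies $\kappa=1$.
\end{enumerate}
\end{theorem}

Assing and Jana \cite{AJ} then proved the density hypothesis needed in (3),
and so obtained the next statement, which contains all of
Theorem~\ref{thm:JK}. Our purpose is to prove it directly.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every prime $p$ we have $\kappa(x,x_0)=1$ for almost
every $(x,x_0)$. In particular, $\kappa=1$.
\end{theorem}

We use no result of \cite{JK} or \cite{AJ}. Apart from standard facts on
lattices and Haar measure, we quote only the existence of a spectral gap
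(Proposition~\ref{prop:gap}). The earlier proof needs it too, and its size
plays no role here.

\begin{remark}
It is conjectured in \cite{JK} that for \emph{every} $x_0$ one has
$\kappa(x,x_0)=1$ for almost every $x$; see \cite[Theorem 4]{JK} and \cite{AH}
for partial results. Our argument averages over both points and does not
address that question. Nor do we reprove the density theorem of \cite{AJ}.
\end{remark}

\subsection{Almost-covering}\label{subsec:covering}
Put $G:=\SL_n(\R)$, $\Gamma:=\SL_n(\Z)$ and $d:=\dim\H^n=(n+2)(n-1)/2$. We
first recall the lower bound from \cite{GGN,JK}.

The point $\Gamma\gamma^{-1}x$ depends only on the coset $\gamma\Gamma$. If
$\Ht(\gamma)\le s$, this coset is determined by $p^s\gamma\Z^n$, a sublattice
of $\Z^n$ of index $p^{ns}$. By the Hermite normal form, the number of such
sublattices is
\[
\sum_{s_1+\dots+s_n=ns}p^{\sum_i(n-i)s_i}\ll p^{n(n-1)s}.
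\]
Thus, for fixed $x$ and $0<\zeta<1$, the points $x_0\in\Gamma\backslash\H^n$
for which \eqref{eq:system} is soluble lie in $O(\varepsilon^{-\zeta d})$
balls of radius $\varepsilon$. Their total volume
$O(\varepsilon^{(1-\zeta)d})$ tends to zero with $\varepsilon$. Hence
\begin{equation}\label{eq:lower}
\kappa(x,x_0)\ge1\quad\text{for every $x$ and almost every $x_0$.}
\end{equation}

For the upper bound we must show that such balls do not overlap too much. Let
$N$ be a power of $p$, and set
\begin{equation}\label{eq:eps}
\varepsilon:=N^{-2/(n+2)},\qquad\text{so that}\qquad
N^{n-1}\varepsilon^d=1\quad\text{and}\quad\varepsilon N=\varepsilon^{-n/2}.
\end{equation}
Let $\calL$ be the set of sublattices $\Lambda\subset\Z^n$ of index $N$ with
$\Lambda+\Z e_1=\Z^n$. These are the kernels of the homomorphisms
$\Z^n\to\Z/N\Z$ sending $e_1$ to $1$, so $|\calL|=N^{n-1}$. Put
\[
W_\varepsilon:=\{g\in G\mid\|g-I\|\le1/2,\ \|g^\top g-I\|\le\varepsilon\}.
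\]
This set is stable under conjugation by $\Orth_n(\R)$, so for $z\in\H^n$ we
may define
\[
R(z):=\#\{(\Lambda,\gamma)\in\calL\times G\mid
\gamma\Lambda\subset\Z^n,\ z^{-1}\gamma z\in W_\varepsilon\}.
\]
The pairs with $\gamma=I$ contribute $N^{n-1}$. On average, the rest do not
contribute much more.

\begin{theorem}\label{thm:count}
For every compact $\Omega\subset\H^n$ and every $\eta>0$,
\[
\int_\Omega R(z)\d z\ll_{\Omega,\eta}N^{n-1+\eta}.
\]
\end{theorem}

\subsection{Outline of the proof}
The argument of \cite{JK} estimates a second moment, essentially the one in
Theorem~\ref{thm:count}, through Langlands' spectral decomposition. It uses the
M{\oe}glin--Waldspurger description of the residual spectrum and the local
$L^2$-bounds for Eisenstein series proved in \cite{JK2}. The estimate for the
cuspidal part supplied by \cite{AJ} comes from the Kuznetsov formula and the
microlocal calculus of Nelson and Venkatesh.

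We instead choose a basis of $\Z^n$ adapted to the sequence
$e_1,\gamma e_1,\gamma^2e_1,\dots$. This makes $\gamma$ a \emph{Hessenberg
matrix}, meaning that $\gamma_{ij}=0$ for $i>j+1$. Suppose that the sequence
spans $\R^n$, and fix the subdiagonal of $\gamma$ and the diagonal coordinates
of $z$. The count then has three steps.
\begin{enumerate}
\item A Hessenberg matrix in $W_\varepsilon$ is determined up to
$O(\varepsilon)$ by its subdiagonal. This leaves $O((\varepsilon N)^{n-1})$
possible characteristic polynomials.
\item Integration over the unipotent coordinates of $z$ turns the count of
rows $2,\dots,n$ of $\gamma$ into a volume, of size
$N^{n-1}\varepsilon^{n(n-1)/2}$. The characteristic polynomial then determines
the first row.
\item A prime $\ell\ne p$ dividing a subdiagonal entry forces the
characteristic polynomial to factor modulo $\ell$. This saves a factor
$O(1/\ell)$, so that summing over the subdiagonal costs only $N^\eta$.
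\end{enumerate}
The product is $N^{2(n-1)+\eta}\varepsilon^d=N^{n-1+\eta}$. If the sequence
spans a space of dimension $k<n$, the same computation applies and gives an
extra factor $\varepsilon^{(k-1)(n-k)/2}\le1$.

Several ingredients are borrowed. The passage from a second moment to $\kappa$
by a spectral gap and Borel--Cantelli follows \cite[Section 5]{JK}, which
builds on \cite{GGN}. The link between lattice point counts and density
estimates goes back to Sarnak and Xue \cite{SX}. Karpenkov \cite{Ka} reduces
integer matrices to Hessenberg form by means of a cyclic vector, and shows that
the characteristic polynomial determines the last column. The dependence of
that polynomial on one row or column is also used for counting in \cite{HOS}.
Luo, Song and Zeng \cite{LSZ} unfold along invariant flags and integrate over
unipotent coordinates to count matrices with a fixed characteristic
polynomial. Lemma~\ref{lem:rigid} is an approximate version of the classical
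fact that orthogonal Hessenberg matrices depend on $n-1$ parameters, and
Lemma~\ref{lem:reduce} uses Korkine--Zolotarev reduction. Our contribution is
the count in Section~\ref{sec:hessenberg}.

\subsection{Structure of the article}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:reduction}
derives Theorem~\ref{thm:main} from Theorem~\ref{thm:count}.
Section~\ref{sec:hessenberg} contains the normal form and the main estimate,
and Section~\ref{sec:proof} finishes the proofs.

\subsection{Notation}
Implied constants may depend on $n$, $p$, the metric, the compact set $\Omega$,
and the small positive parameters $\delta,\eta$. We write $\|\cdot\|$ for the
operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The letter
$\ell$ denotes a prime. The invariant probability measure on
$Y:=\Gamma\backslash G$ is $\mu$, and $\vol$ is the corresponding Haar measure
on $G$.

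\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates}
We also view $\H^n$ as $\{g\in\GL_n(\R)\mid\det g=\pm1\}/\Orth_n(\R)$. Then
$\GL_n(\Z)$ acts on $\H^n$, properly and preserving the measure. We identify a
point of $\H^n$ with its unique representative
\[
z=ut^{-1},\qquad t=\diag(t_1,\dots,t_n),\quad t_i>0,\quad t_1\cdots t_n=1,
\]
where $u$ is upper triangular and unipotent. The invariant measure is
\begin{equation}\label{eq:haar}
\d z=\prod_{i<j}\frac{t_i}{t_j}\d u\d^\times t,\qquad
\d u:=\prod_{i<j}\d u_{ij},\quad\d^\times t:=\prod_{i<n}\frac{\d t_i}{t_i}.
\end{equation}
The point $z$ defines a Euclidean norm $|v|_z:=|z^{-1}v|$ on $\R^n$. In this
norm, $t_i$ is the distance from $e_i$ to the span of $e_1,\dots,e_{i-1}$.
Passing to the basis of $\Z^n$ formed by the columns of $\sigma\in\GL_n(\Z)$
replaces a triple $(z,\Lambda,\gamma)$ by
$(\sigma^{-1}z,\sigma^{-1}\Lambda,\sigma^{-1}\gamma\sigma)$. This preserves
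the conditions $\gamma\Lambda\subset\Z^n$ and
$z^{-1}\gamma z\in W_\varepsilon$.

\subsection{Nearly Orthogonal Matrices}

\begin{lemma}\label{lem:rigid}
If $g,g'\in W_\varepsilon$ have the same entries below the diagonal, then
$\|g-g'\|\ll\varepsilon$.
\end{lemma}

\begin{proof}
The matrix $E:=g-g'$ is upper triangular, so
$\|E+E^\top\|_{\HS}\ge\sqrt2\,\|E\|_{\HS}$. In the identity
\[
g^\top g-g'^\top g'=(E+E^\top)+E^\top(g-I)+(g'-I)^\top E,
\]
each of the last two terms has Hilbert--Schmidt norm at most $\|E\|_{\HS}/2$.
Therefore $(\sqrt2-1)\|E\|_{\HS}\le2\sqrt n\,\varepsilon$.
\end{proof}

\subsection{Hecke Operators}
For $a\in\SL_n(\Z[1/p])$ and $F\in L^2(Y)$, let
\[
T_aF(\Gamma g):=\frac1{|\Gamma\backslash\Gamma a\Gamma|}
\sum_{\beta\in\Gamma\backslash\Gamma a\Gamma}F(\Gamma\beta g).
\]
This operator fixes the constants and preserves their orthogonal complement
$L^2_0(Y)$. The bound of Clozel, Oh and Ullmo \cite[Theorem 1.1]{COU} shows
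that its norm on $L_0^2(Y)$ tends to zero as $m\to\infty$ for
$a=\diag(p^m,1,\dots,1,p^{-m})$. We need only the following consequence.

\begin{prop}[\cite{COU}]\label{prop:gap}
There is $a\in\SL_n(\Z[1/p])$ such that $T_a$ has norm at most $1/2$ on
$L^2_0(Y)$.
\end{prop}

Fix such an $a$. If $S\subset Y$ has positive measure and $r\ge0$, then
$\|T_a^r\One_S-\mu(S)\|_2^2\le4^{-r}\mu(S)$. Chebyshev's inequality gives
\begin{equation}\label{eq:expand}
\mu\{y\in Y\mid T_a^r\One_S(y)=0\}\le4^{-r}/\mu(S).
\end{equation}

\section{Reduction to a Counting Problem}\label{sec:reduction}

In this section $N=p^{ns}$ with $s\ge1$, and $\varepsilon=\varepsilon_s$ is
given by \eqref{eq:eps}. Thus $s=\frac{n+2}{2n}\log_p(\varepsilon_s^{-1})$.
Let
\[
B:=\{g\in G\mid\|g-I\|\le1/8,\ \|g^\top g-I\|\le\varepsilon/3\}.
\]
By the polar decomposition, $\vol(B)\gg\varepsilon^d$, and every element of $B$
moves the base point of $\H^n$ by $O(\varepsilon)$. Moreover
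$BB^{-1}\subset W_\varepsilon$. Indeed, if $g=b_1b_2^{-1}$ with $b_i\in B$,
then $\|b_2^{-1}\|\le8/7$, and
\[
g-I=(b_1-b_2)b_2^{-1},\qquad
g^\top g-I=(b_2^{-1})^\top(b_1^\top b_1-b_2^\top b_2)b_2^{-1}.
\]

For each $\Lambda\in\calL$ choose $\alpha_\Lambda\in G$ with
$p^s\alpha_\Lambda\Z^n=\Lambda$. Then $\alpha_\Lambda\in\SL_n(\Z[1/p])$ has
height at most $s$. For $z\in\H^n$ define
\[
F_z(\Gamma g):=\sum_{\Lambda\in\calL}\sum_{\sigma\in\Gamma}
\One_B(z^{-1}\alpha_\Lambda\sigma g),\qquad
S_z:=\{y\in Y\mid F_z(y)>0\}.
\]

\begin{lemma}\label{lem:support}
We have $\mu(S_z)\gg N^{n-1}/R(z)$.
\end{lemma}

\begin{proof}
Unfolding gives $\int F_z\d\mu=N^{n-1}\vol(B)$ and
\[
\int F_z^2\d\mu=\sum_{\Lambda,\Lambda'\in\calL}\sum_{\sigma\in\Gamma}
\vol\{b\in B\mid z^{-1}\alpha_{\Lambda'}\sigma\alpha_\Lambda^{-1}zb\in B\}.
\]
The matrix $\gamma:=\alpha_{\Lambda'}\sigma\alpha_\Lambda^{-1}$ maps $\Lambda$
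onto $\Lambda'$, so $(\Lambda,\gamma)$ determines $\Lambda'$ and $\sigma$. A
term vanishes unless $z^{-1}\gamma z\in BB^{-1}\subset W_\varepsilon$. Hence
$\int F_z^2\d\mu\le R(z)\vol(B)$. By Cauchy--Schwarz,
$\mu(S_z)\ge N^{2(n-1)}\vol(B)/R(z)$, and
$\vol(B)\gg\varepsilon^d=N^{1-n}$.
\end{proof}

\begin{prop}\label{prop:reduction}
Theorem~\ref{thm:count} implies that $\kappa(x,x_0)\le1$ for almost every
$(x,x_0)$.
\end{prop}

\begin{proof}
Fix a compact set $\Omega\subset\H^n$ and $\delta>0$. Let
$r:=\lceil\delta s\rceil$, and let $Z_s$ be the set of $(z,y)\in\Omega\times Y$
with $T_a^r\One_{S_z}(y)=0$. By \eqref{eq:expand}, Lemma~\ref{lem:support} and
Theorem~\ref{thm:count}, the measure of $Z_s$ is
\[
\ll4^{-r}N^{1-n}\int_\Omega R(z)\d z\ll4^{-\delta s}p^{ns\eta}.
\]
For small $\eta$ this is summable in $s$. By Borel--Cantelli, almost every
$(z,\Gamma g)\in\Omega\times Y$ lies outside $Z_s$ for all large $s$.

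Take such a pair, and let $x_0$ be the image of $g$ in $\H^n$. For every large
$s$ there is $\beta\in(\Gamma a\Gamma)^r$ with $\Gamma\beta g\in S_z$. So there
is a matrix $\gamma=\alpha_\Lambda\sigma\beta$ with $z^{-1}\gamma g\in B$. It
satisfies
\[
\dist(\gamma^{-1}z,x_0)\le C_0\varepsilon_s,\qquad
\Ht(\gamma)\le s+\lceil\delta s\rceil\Ht(a),
\]
with $C_0$ independent of $s$. For small $\varepsilon'>0$, the least $s$ with
$C_0\varepsilon_s\le\varepsilon'$ is
$\frac{n+2}{2n}\log_p(1/\varepsilon')+O(1)$. Hence
$\kappa(z,x_0)\le1+\delta\,\Ht(a)$. Now let $\delta\to0$ along a sequence, and
exhaust $\H^n$ by countably many compact sets.
\end{proof}

\section{Applying the Hessenberg Reduction}\label{sec:hessenberg}

Fix a compact set $\Omega\subset\H^n$, and let $N,\varepsilon$ be as in
\eqref{eq:eps}. Put $N_1:=N$ and $N_i:=1$ for $i>1$, and let
$\Lambda_0:=\bigoplus_iN_i\Z e_i$. Below, $C$ is a sufficiently large constant
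depending only on $n$ and $\Omega$.

\subsection{The Normal Form}

\begin{defn}\label{def:reduced}
Let $1\le k\le n$, and let $c=(c_1,\dots,c_{k-1})$ be a tuple of positive
integers. A pair $(z,\gamma)\in\H^n\times G$, with $z=ut^{-1}$, is
\emph{reduced of type $(k,c)$} if $z^{-1}\gamma z\in W_\varepsilon$ and the
following hold.
\begin{enumerate}
\item[(a)] The matrix $\gamma$ is Hessenberg, and $N_j\gamma_{ij}\in\Z$ for
all $i,j$.
\item[(b)] For $1\le i<k$ we have $\gamma_{i+1,i}=c_i/N_i$, and
$0\le\gamma_{i+1,j}<c_i$ for all $j>i$.
\item[(c)] For $k\le i<n$ we have $\gamma_{i+1,i}=0$ and
$\gamma_{i+1,i+1}=1$, and $0\le u_{ij}<N_i$ for all $j>i$.
\item[(d)] We have $C^{-1}\le t_1\le C$, and $t_i\le Ct_j\le C^2$ for
$k<i\le j\le n$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:reduce}
Let $z\in\Omega$, and let $(\Lambda,\gamma)$ be counted by $R(z)$. There is
$\sigma\in\GL_n(\Z)$ such that $\sigma^{-1}\Lambda=\Lambda_0$ and
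$(\sigma^{-1}z,\sigma^{-1}\gamma\sigma)$ is reduced.
\end{lemma}

\begin{proof}
We construct a basis $v_1,\dots,v_n$ of $\Z^n$. Write $V_i$ for the real span
of $v_1,\dots,v_i$, and $t_i$ for the distance from $v_i$ to $V_{i-1}$ in the
norm $|\cdot|_z$.

Let $k$ be the dimension of the span of $e_1,\gamma e_1,\gamma^2e_1,\dots$.
Take $v_1=e_1$, so that $t_1\asymp1$. As $\gamma$ is rational, we may choose
$v_2,\dots,v_k$ so that, for each $i\le k$, the vectors $v_1,\dots,v_i$ form a
basis of the integer points in the span of $e_1,\dots,\gamma^{i-1}e_1$. For
$i<k$ we have $\gamma v_i\in V_{i+1}\setminus V_i$, and we choose the sign of
$v_{i+1}$ to make its coefficient in $\gamma v_i$ positive. The space $V_k$ is
$\gamma$-invariant.

Suppose that $k\le i<n$ and that $V_i$ is $\gamma$-invariant. Give $\R^n/V_i$
the quotient norm, and let $L$ be the image of $\Z^n$ in it. Since
$e_1\in V_i$, the lattice $L$ is also the image of $\Lambda$, so
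$\gamma L\subset L$. The operator $\gamma-I$ has norm at most $1/2$ on this
quotient, and therefore kills a shortest non-zero vector of $L$. Let
$v_{i+1}\in\Z^n$ be a lift of that vector. Then $v_1,\dots,v_{i+1}$ is a basis
of $V_{i+1}\cap\Z^n$, and $\gamma v_{i+1}\in v_{i+1}+V_i$, so the construction
continues. Minimality gives
\[
t_{i+1}\le\max_j|e_j|_z\ll1,\qquad
t_{i+1}^2\le t_{i+2}^2+\tfrac14t_{i+1}^2\quad(\text{if }i+2\le n),
\]
the latter by comparison with $v_{i+2}+mv_{i+1}$ for a suitable $m\in\Z$. This
proves (d).

After adding multiples of $e_1$ we may assume that $v_2,\dots,v_n\in\Lambda$.
Then $Nv_1,v_2,\dots,v_n$ is a basis of $\Lambda$. Pass to the basis $(v_i)$.
Now $\Lambda=\Lambda_0$, and everything holds except the inequalities for
$\gamma_{i+1,j}$ in (b) and for $u_{ij}$ in (c).

To arrange these, for $i=n-1,\dots,1$ in turn, replace each $v_j$ with $j>i$
by $v_j+m_jN_iv_i$, where $m_j\in\Z$. This preserves $\Lambda_0$, the flag,
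$t$, and the properties already obtained. Its effect on $u$ is to subtract
$\sum_jm_jN_i\cdot(\text{row }j)$ from row $i$. In $\gamma$ it leaves the rows
below row $i+1$ unchanged, and adds $m_jN_i\gamma_{i+1,i}$ to $\gamma_{i+1,j}$.
If $i\ge k$, choose $m_{i+1},\dots,m_n$ successively so that
$0\le u_{ij}<N_i$. If $i<k$, choose them so that $0\le\gamma_{i+1,j}<c_i$.
Later steps do not alter these rows.
\end{proof}

\subsection{Counting Reduced Pairs}
Let $M(k,c,t)$ be the measure of the set of $(u,\gamma)$ for which
$(ut^{-1},\gamma)$ is reduced of type $(k,c)$. Here we use $\d u$ in the first
variable and counting measure in the second. For an integer $m\ge1$ put
\[
w(m):=\prod_{\ell\mid m,\ \ell\ne p}\frac{2^n}{\ell}.
\]

\begin{prop}\label{prop:key}
We have
\[
M(k,c,t)\prod_{i<j}\frac{t_i}{t_j}\ll
N^{n-1}\varepsilon^{(k-1)(n-k)/2}\prod_{i<k}w(c_i).
\]
\end{prop}

\begin{proof}
Fix $k,c,t$. For a reduced pair put $h:=u^{-1}\gamma u$ and
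$g:=z^{-1}\gamma z=tht^{-1}$. The matrix $h$ is Hessenberg and has the same
subdiagonal as $\gamma$. So the entries of $g$ below the diagonal depend only
on $k,c,t$. By Lemma~\ref{lem:rigid}, these data determine $g$ up to
$O(\varepsilon)$. Since $g_{ij}=t_ih_{ij}/t_j$, it follows that
\begin{equation}\label{eq:interval}
h_{ij}\text{ lies in a fixed interval of length }O(\varepsilon t_j/t_i).
\end{equation}

\smallskip
\emph{Step 1: the characteristic polynomial.}
Let $f$ be the characteristic polynomial of the upper left $k\times k$ block of
$\gamma$. By (c) this block has determinant $1$, so $f(0)=(-1)^k$. By (a) the
coefficients of $f$ lie in $N^{-1}\Z$, as only the first column has
denominators. The block is conjugate to the corresponding block of $g$, so the
coefficients are known up to $O(\varepsilon)$. As $\varepsilon N\ge1$, there
are $O((\varepsilon N)^{k-1})$ possibilities for $f$. Fix one of them.

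\smallskip
\emph{Step 2: the matrix $u$ and rows $2,\dots,n$ of $\gamma$.}
We choose the pairs $(u_{ij},\gamma_{i+1,j})$, $1\le i<j\le n$, one at a time,
in order of decreasing $i$ and, for each $i$, of increasing $j$. The $(i+1,j)$
entry of the identity $uh=\gamma u$ reads
\begin{equation}\label{eq:entry}
h_{i+1,j}=\gamma_{i+1,i}u_{ij}+\gamma_{i+1,j}
+\sum_{i<m<j}\gamma_{i+1,m}u_{mj}-\sum_{m>i+1}u_{i+1,m}h_{mj}.
\end{equation}
By induction, the two sums depend only on pairs chosen earlier. Given those,
\eqref{eq:interval} confines $\gamma_{i+1,i}u_{ij}+\gamma_{i+1,j}$ to an
interval of length $O(\varepsilon t_j/t_{i+1})$. There are two cases.
\begin{itemize}
\item Let $i<k$. By (b), the integer $\gamma_{i+1,j}$ takes at most $c_i$
values. For each of them $u_{ij}$ lies in an interval of length
$O(\varepsilon N_it_j/(c_it_{i+1}))$. The pair thus ranges over a set of
measure $O(\varepsilon N_it_j/t_{i+1})$.
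\item Let $i\ge k$. By (c), $u_{ij}\in[0,N_i)$ and $\gamma_{i+1,i}=0$. The
integer $\gamma_{i+1,j}$ takes $O(1+t_j/t_{i+1})$ values, which is
$O(t_j/t_{i+1})$ by (d). The pair thus ranges over a set of measure
$O(N_it_j/t_{i+1})$.
\end{itemize}

\smallskip
\emph{Step 3: a saving on the diagonal.}
For $i<k$ and $j=i+1$ we gain a further factor $w(c_i)$. For $1\le m\le k$,
let $f_m$ be the characteristic polynomial of the block of $\gamma$ with rows
and columns $m+1,\dots,k$; in particular $f_k=1$. Let $\ell\ne p$ divide
$c_i$. Then $\gamma$ is block triangular modulo $\ell$, so $f_i$ divides $f$ in
$\F_\ell[X]$. Now $f$ has at most $2^n$ monic divisors in $\F_\ell[X]$. Hence
the trace
\[
\gamma_{i+1,i+1}+\gamma_{i+2,i+2}+\dots+\gamma_{kk}
\]
lies in one of at most $2^n$ classes modulo $\ell$, and these depend only on
$f$. All terms but the first were chosen earlier. By the Chinese remainder
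theorem, $\gamma_{i+1,i+1}\in[0,c_i)$ takes at most $c_iw(c_i)$ values.

\smallskip
\emph{Step 4: the first row.}
Expansion along the first row gives
\[
f=Xf_1-\sum_{j=1}^k\gamma_{1j}\Big(\prod_{i<j}\gamma_{i+1,i}\Big)f_j.
\]
The $f_j$ are already known and have distinct degrees, and the products are
non-zero. So $\gamma_{11},\dots,\gamma_{1k}$ are determined. For
$j=k+1,\dots,n$ in turn, use \eqref{eq:entry} with $i=0$, where the first term
on the right is absent. By \eqref{eq:interval} and (d), it confines the integer
$\gamma_{1j}$ to an interval of length $O(\varepsilon t_j/t_1)=O(1)$. So the
first row has $O(1)$ possibilities.

\smallskip
By Fubini's theorem, the four steps give
\[
M(k,c,t)\prod_{i<j}\frac{t_i}{t_j}\ll(\varepsilon N)^{k-1}
\prod_{i<k}\varepsilon^{n-i}w(c_i)\cdot\prod_{i<j}\frac{N_it_i}{t_{i+1}}.
\]
The last product telescopes to
$N^{n-1}t_1^{n-1}/(t_2\cdots t_n)=N^{n-1}t_1^n\ll N^{n-1}$. Finally,
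$\varepsilon N=\varepsilon^{-n/2}$ by \eqref{eq:eps}, so the total exponent of
$\varepsilon$ is
\[
-\frac{n(k-1)}2+\sum_{i=1}^{k-1}(n-i)=\frac{(k-1)(n-k)}2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:count}}
\label{sec:proof}

Let $\rho(z)$ be the number of $\gamma$ for which $(z,\gamma)$ is reduced. In
Lemma~\ref{lem:reduce}, the pair $(\Lambda,\gamma)$ can be recovered from
$\sigma$ and $\sigma^{-1}\gamma\sigma$. Hence
\[
R(z)\le\sum_{\sigma\in\GL_n(\Z)}\rho(\sigma^{-1}z)\qquad(z\in\Omega).
\]
The action of $\GL_n(\Z)$ is proper, so each point of $\H^n$ lies in $O(1)$ of
the sets $\sigma^{-1}\Omega$. With \eqref{eq:haar} we obtain
\begin{equation}\label{eq:unfold}
\int_\Omega R(z)\d z\ll\int_{\H^n}\rho(z)\d z
=\sum_{k=1}^n\sum_c\int M(k,c,t)\prod_{i<j}\frac{t_i}{t_j}\d^\times t.
\end{equation}

Only a polynomial range of $t$ and $c$ contributes. Indeed, for a reduced pair
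and $i<k$, the $(i+1,i)$ entry of $z^{-1}\gamma z\in W_\varepsilon$ is
\[
\frac{c_it_{i+1}}{N_it_i}\le\frac12.
\]
As $c_i\ge1$, this and (d) give $t_i\ll N$ for all $i$. Since
$t_1\cdots t_n=1$, we also have $t_i\gg N^{1-n}$, and then $c_i\ll N^{n+1}$.
The contributing $t$ therefore form a set of measure $O((\log2N)^{n-1})$.

For $X\ge1$ and $\eta>0$ we have
\[
\sum_{m\le X}w(m)\le X^\eta\sum_{m\ge1}\frac{w(m)}{m^\eta}
=\frac{X^\eta}{1-p^{-\eta}}\prod_{\ell\ne p}
\Big(1+\frac{2^n}{\ell(\ell^\eta-1)}\Big)\ll X^\eta.
\]
Insert Proposition~\ref{prop:key} into \eqref{eq:unfold}, and use
$\varepsilon^{(k-1)(n-k)/2}\le1$. This yields
\[
\int_\Omega R(z)\d z\ll N^{n-1}(\log2N)^{n-1}N^{(n+1)(n-1)\eta}.
\]
As $\eta>0$ is arbitrary, Theorem~\ref{thm:count} follows.
Proposition~\ref{prop:reduction} and \eqref{eq:lower} now give
Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:JK}.\qed

\end{document}
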